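\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\pf}[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Gal}{Gal}

\title{Finite $u$ Invariant and Symbol Length,\\ One Square Root at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This note gives a short proof of Saltman's theorem that a field of finite $u$ invariant has bounded symbol length in mod $2$ Galois cohomology in every degree. The proof is an induction on the rank of a quadratic form, and uses no spectral sequences and no generic Galois extensions.

\medskip
\noindent AMS Subject Classification: 12G05, 11E04, 11E81

\noindent Keywords: $u$ invariant, symbol length, Pfister number
\end{abstract}

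\section*{Introduction}

In 2011 Parimala asked whether finiteness of the $u$ invariant forces a bound on symbol lengths, having settled degrees up to three. We know of two proofs that it does. Saltman [Sa] constructs generic forms in the powers of the fundamental ideal. To see that finitely many of them suffice, he bounds the finite Galois groups in which cohomology classes die. Independently, Krashen [K] uses a theory of presentable functors to bound symbol lengths, for more general coefficients, in terms of degrees of splitting fields. Both proofs rest on a page by page analysis of the Hochschild--Serre spectral sequence. Becher and Gosavi [BG] extend the theorem to real fields, quoting [K] for this step. The proof below stays in the Witt ring and needs only two brief lemmas. Like the earlier proofs, it depends on Milnor's Conjecture and gives no explicit bound.

All fields have characteristic not $2$, and we use the basic theory of quadratic forms as in [Sc]. Forms are nondegenerate, and a form and its Witt class are denoted by the same letter. We write $I^d(F)$ for the $d$th power of the fundamental ideal of the Witt ring $W(F)=I^0(F)$. For $d\ge1$ it is generated as a group by the $d$-fold Pfister forms
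$$\pf{a_1,\dots,a_d}=\langle1,-a_1\rangle\otimes\dots\otimes\langle1,-a_d\rangle .$$
Following [BRV], the {\bf Pfister number} $\Pf_d(q)$ of $q\in I^d(F)$ is the least $s$ such that $q=\pm\pi_1\pm\dots\pm\pi_s$ in $W(F)$ with the $\pi_l$ $d$-fold Pfister forms. The invariant $u(F)$ is the supremum of the ranks of anisotropic forms over $F$. Since isotropic Pfister forms are hyperbolic, $I^r(F)=0$ as soon as $2^r>u(F)$. Finally, $G_F$ is the absolute Galois group, $H^d(F)=H^d(G_F,\mu_2)$, and a {\bf symbol} is a cup product $(a_1)\cup\dots\cup(a_d)$ of square classes.

We quote three results.
\begin{itemize}
\item[(A)] (Milnor's Conjecture; [V], [OVV] Theorem 4.1, [M] Theorem 1.1.) For each $d\ge0$ there is a surjective homomorphism $e_d\colon I^d(F)\to H^d(F)$, with kernel $I^{d+1}(F)$, taking $\pf{a_1,\dots,a_d}$ to $(a_1)\cup\dots\cup(a_d)$. In particular the $e_d$ commute with field extension, and $e_d(\pf{a}\sigma)=(a)\cup e_{d-1}(\sigma)$ for $\sigma\in I^{d-1}(F)$.
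\item[(B)] (Arason [A].) If $K=F(\sqrt a)$ is a quadratic extension and $d\ge1$, the kernel of $H^d(F)\to H^d(K)$ is $(a)\cup H^{d-1}(F)$. This is part of the long exact cohomology sequence of $0\to\mathbb F_2\to\mathbb F_2[\Gal(K/F)]\to\mathbb F_2\to0$.
\item[(C)] (Leep [L], Theorem 2.10.) If $[L:F]=n$, then $u(L)\le\frac{n+1}{2}\,u(F)$. We only use $u(L)\le n\,u(F)$.
\end{itemize}

\section*{The result}

As in [Sa], $F$ has {\bf bounded symbol length in degree $d$} if for each $n$ there is an integer $M_d(n)$ such that, whenever $[L:F]$ divides $n$, each class in $H^d(L)$ is a sum of at most $M_d(n)$ symbols.

\begin{theorem}\label{main}
If $u(F)<\infty$, then $F$ has bounded symbol length in every degree $d\ge1$. The bound $M_d(n)$ can be chosen to depend only on $d$, $n$ and $u(F)$.
\end{theorem}

Here is the plan. We bound $\Pf_d(q)$ for $q\in I^d(F)$. Over a suitable $K=F(\sqrt a)$ the form $q$ becomes isotropic, so by induction on the rank $q_K$ has bounded Pfister number. A compactness argument then gives a $p\in I^d(F)$ of bounded Pfister number with $p_K=q_K$. The difference $q-p$ is $\pf{a}$ times an element of $I^{d-1}(F)$, which is handled by induction on $d$.

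The obstacle met in [Sa] is that the vanishing of a cohomology class has no witness whose size is known in advance. An equality between the Witt classes of two given forms does have one, namely a single matrix. This is why we work in $W(F)$ rather than modulo $I^{d+1}(F)$.

The first lemma is a known consequence of Milnor's Conjecture (compare [AE] and [EKM] \S40). We prove it in the form we need.

\begin{lemma}\label{exact}
Let $K=F(\sqrt a)$ be a quadratic extension and let $1\le j\le r$. If $q\in I^j(F)$ and $q_K\in I^r(K)$, then $q\in I^r(F)+\pf{a}I^{j-1}(F)$.
\end{lemma}

\begin{proof}
We use induction on $r$, the case $r=j$ being trivial. Suppose $q_K\in I^{r+1}(K)$. By induction, $q=p+\pf{a}\rho$ with $p\in I^r(F)$ and $\rho\in I^{j-1}(F)$. Then $p_K=q_K\in I^{r+1}(K)$, so $e_r(p)$ vanishes over $K$. By (A) and (B), $e_r(p)=e_r(\pf{a}\sigma)$ for some $\sigma\in I^{r-1}(F)\subset I^{j-1}(F)$. Hence $p-\pf{a}\sigma\in I^{r+1}(F)$, and $q=(p-\pf{a}\sigma)+\pf{a}(\rho+\sigma)$.
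\end{proof}

Taking $j=1$, we see that a form $q$ of even rank with $q_K\in I^d(K)$ agrees over $K$ with an element of $I^d(F)$. The next lemma makes this uniform, with no hypothesis on the $u$ invariant. Obtaining bounds from an ultraproduct is a standard device (e.g.\ [DS]). Here it takes the place of the generic constructions of [Sa] and [K], and we prove the little about it that we use.

\begin{lemma}\label{uniform}
Given $d,k\ge1$ and $m\ge0$, there is an integer $C=C(d,k,m)$ with the following property. Let $K/F$ be any quadratic extension of fields, and let $q$ be a form of rank $2k$ over $F$ with $q_K\in I^d(K)$ and $\Pf_d(q_K)\le m$. Then there is a $p\in I^d(F)$ with $p_K=q_K$ and $\Pf_d(p)\le C$.
\end{lemma}

\begin{proof}
Let $q$ be diagonal and $K=F(\sqrt a)$. For fixed signs $\epsilon_1,\dots,\epsilon_s$, consider the condition
\begin{equation}
q_K=\epsilon_1\pi_1+\dots+\epsilon_s\pi_s\ \text{ in $W(K)$ for some $d$-fold Pfister forms $\pi_l$.}\tag{$*$}
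\end{equation}
It says that the equation $T^tDT=\mathrm{diag}(1,-1,\dots,1,-1)$ is solvable in $K$. Here $D$ is the diagonal matrix of $q\perp-\epsilon_1\pi_1\perp\dots\perp-\epsilon_s\pi_s$, and the unknowns are the slots of the $\pi_l$ and the entries of the square matrix $T$. (Taking determinants shows that in any solution $T$ is invertible and the slots are nonzero.) Write each unknown as $x+y\sqrt a$. Then $(*)$ becomes the solvability in $F$ of a finite system of polynomial equations, whose coefficients are universal integer polynomials in $a$ and the entries of $q$. The same is true if the $\pi_l$ are required to be defined over $F$: we just set $y=0$ for the slots.

Now suppose the lemma is false. For each $i\ge1$ choose $F_i$, $K_i=F_i(\sqrt{a_i})$ and a diagonal form $q_i$ for which $C=i$ fails. Passing to a subsequence, we may assume all the $q_i$ satisfy $(*)$ with the same $s\le m$ and the same signs. Let $R=\prod F_i$, let $\mathfrak m\subset R$ be a maximal ideal containing the sequences of finite support, and set $F=R/\mathfrak m$. A finite system of polynomial equations with coefficients in $R$ has these two properties.
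\begin{itemize}
\item[(i)] If it is solvable in every $F_i$, it is solvable in $F$.
\item[(ii)] If it is solvable in $F$, it is solvable in infinitely many $F_i$.
\end{itemize}
The first is clear. For the second, lift a solution to $R$, so that the polynomials take values in $\mathfrak m$. If these values vanished simultaneously at only finitely many $i$, then together with one sequence of finite support they would generate the unit ideal.

A sequence with no zero term is a unit of $R$. Thus $2\ne0$ in $F$, the $a_i$ define an element $a\in F^*$, and the $q_i$ define a form $q$ of rank $2k$ over $F$. By (ii), $a$ is not a square; put $K=F(\sqrt a)$. By (i), $q$ satisfies $(*)$, so $q_K\in I^d(K)$. Lemma~\ref{exact}, with $j=1$ and $r=d$, gives $p\in I^d(F)$ with $p_K=q_K$. In other words, $q$ satisfies $(*)$ with some number $c$ of terms, some signs, and all the $\pi_l$ defined over $F$. By (ii), the same holds for infinitely many $q_i$. Any such $i\ge c$ contradicts the choice of $q_i$.
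\end{proof}

We can now bound Pfister numbers. For fields containing $\sqrt{-1}$, their finiteness is deduced from that of symbol lengths in [K] Theorem 5.4. We go in the opposite direction.

\begin{theorem}\label{pfister}
For all $d,N\ge1$ there is an integer $P(d,N)$ such that $\Pf_d(q)\le P(d,N)$ whenever $u(F)\le N$ and $q\in I^d(F)$.
\end{theorem}

\begin{proof}
Let $P(d,N,k)$ be the supremum of $\Pf_d(q)$ over all fields $F$ with $u(F)\le N$ and all forms $q\in I^d(F)$ of rank at most $2k$. Put $P(d,N)=P(d,N,N)$. Every Witt class over such an $F$ contains a form of rank at most $N$, so it suffices to show that all the $P(d,N,k)$ are finite. We use induction on $d$ and then on $k$, for all $N$ at once. Clearly $P(d,N,0)=0$, and $P(1,N,k)\le2k$ because $\langle b,c\rangle=\pf{-b}-\pf{c}$.

Let $d\ge2$ and $k\ge1$. Suppose $u(F)\le N$ and $q\in I^d(F)$ has rank at most $2k$. If $q$ is isotropic or of smaller rank, then $\Pf_d(q)\le P(d,N,k-1)$. Otherwise $q=\langle b,c,\dots\rangle$, where $a=-bc$ is not a square, and $q$ becomes isotropic over $K=F(\sqrt a)$. By (C) we have $u(K)\le2N$, so
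$$\Pf_d(q_K)\le m:=P(d,2N,k-1)<\infty .$$
Lemma~\ref{uniform} gives $p\in I^d(F)$ with $p_K=q_K$ and $\Pf_d(p)\le C(d,k,m)$. Now $q-p$ lies in $I^d(F)$ and vanishes over $K$. Apply Lemma~\ref{exact} with $j=d$ and with $r\ge d$ so large that $I^r(F)=0$. We get $q-p=\pf{a}\rho$ for some $\rho\in I^{d-1}(F)$. Therefore
$$\Pf_d(q)\le\Pf_d(p)+\Pf_{d-1}(\rho)\le C(d,k,m)+P(d-1,N),$$
a finite bound that does not depend on $F$ or $q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $[L:F]$ divides $n$, then $u(L)\le n\,u(F)$ by (C). By (A), any class in $H^d(L)$ has the form $e_d(q)$, and so is a sum of $\Pf_d(q)$ symbols. We may therefore take $M_d(n)=P(d,n\,u(F))$.
\end{proof}

We have no control over the rank of $\rho$ in the proof of Theorem~\ref{pfister} except through $u(F)$. So the argument does not decide whether, over arbitrary fields, $\Pf_d(q)$ is bounded in terms of $d$ and the rank of $q$. That question is recorded as open for $d\ge4$ in [HOR].

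The proof of the main theorem is complete. Theorem 11 of [Sa] also contains the ``limitation bound'' on which the proof there depends: a class of a finite Galois group $G$ that dies in $H^d(F)$ already dies in a Galois group of bounded order, obtained from $G$ in $d-1$ abelian steps. We did not need this, but it now follows by dimension shifting, much as in Serre's exercises on good groups ([Se] I \S2.6). Saltman's statement is the case $M=\mu_2$ of the following, applied to finite extensions of the given field by means of (C).

\begin{proposition}
Let $u(F)\le N$, let $L/F$ be a finite Galois extension of fields with group $G$, and let $M$ be a finite $\mathbb F_2[G]$ module. Suppose $d\ge1$ and $\beta\in H^d(G,M)$ inflates to $0$ in $H^d(G_F,M)$. Then there is a tower $L=L_0\subset\dots\subset L_{d-1}$ of Galois extensions of $F$, with each $\Gal(L_j/L_{j-1})$ an elementary abelian $2$ group, such that $\beta$ inflates to $0$ in $H^d(\Gal(L_{d-1}/F),M)$. The degree $[L_{d-1}:F]$ is bounded in terms of $d$, $N$, $|G|$ and $|M|$.
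\end{proposition}

\begin{proof}
Inflation is injective in degree $1$, so let $d\ge2$ and use induction. Form the exact sequence $0\to M\to J\to Q\to0$, where $J=\mathrm{Maps}(G,M)$ is the coinduced module, and write $\delta$ for its connecting maps. As $H^d(G,J)=0$, we have $\beta=\delta\gamma$ with $\gamma\in H^{d-1}(G,Q)$. Since $\beta$ dies in $G_F$, the inflation of $\gamma$ to $G_F$ is the image of some $\eta\in H^{d-1}(G_F,J)$.

For each Galois extension $E/F$ containing $L$, Shapiro's lemma gives
$$H^{d-1}(\Gal(E/F),J)\cong H^{d-1}(\Gal(E/L),M),$$
compatibly with inflation. Thus $\eta$ corresponds to $\dim_{\mathbb F_2}M$ classes in $H^{d-1}(L)$, each a sum of at most $P(d-1,|G|N)$ symbols. Form $L_1$ by adjoining to $L$ the square roots of all $G$ conjugates of the entries of these symbols. Then $L_1/F$ is Galois, with group $G_1$ of bounded order. The symbols are inflated from $\Gal(L_1/L)$, so $\eta$ is inflated from some $\eta_1\in H^{d-1}(G_1,J)$.

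Let $\gamma_1\in H^{d-1}(G_1,Q)$ be the inflation of $\gamma$ minus the image of $\eta_1$. Then $\gamma_1$ dies in $G_F$, and $\delta\gamma_1$ is the inflation of $\beta$ to $G_1$. By induction there is a tower $L_1\subset\dots\subset L_{d-1}$ of the required kind such that $\gamma_1$ dies in $\Gal(L_{d-1}/F)$. Hence so does $\beta$.
\end{proof}

\section*{References}

\begin{description}
\item[{[A]}] Arason, J. K., {\it Cohomologische Invarianten quadratischer Formen}, J. Algebra {\bf 36} (1975), 448--491.
\item[{[AE]}] Arason, J. K.; Elman, R., {\it Powers of the fundamental ideal in the Witt ring}, J. Algebra {\bf 239} (2001), 150--160.
\item[{[BG]}] Becher, K. J.; Gosavi, S., {\it A comparison of finiteness conditions in quadratic form theory}, arXiv:2303.06485.
\item[{[BRV]}] Brosnan, P.; Reichstein, Z.; Vistoli, A., {\it Essential dimension, spinor groups, and quadratic forms}, Ann. of Math. {\bf 171} (2010), 533--544.
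\item[{[DS]}] van den Dries, L.; Schmidt, K., {\it Bounds in the theory of polynomial rings over fields. A nonstandard approach}, Invent. Math. {\bf 76} (1984), 77--91.
\item[{[EKM]}] Elman, R.; Karpenko, N.; Merkurjev, A., ``The Algebraic and Geometric Theory of Quadratic Forms'', Amer. Math. Soc., 2008.
\item[{[HOR]}] Huang, N.; Ofek, D.; Reichstein, Z., {\it Quadratic forms and Reed--Muller codes}, arXiv:2611.39314.
\item[{[K]}] Krashen, D., {\it Period and index, symbol lengths, and generic splittings in Galois cohomology}, Bull. London Math. Soc. {\bf 48} (2016), 985--1000.
\item[{[L]}] Leep, D. B., {\it Systems of quadratic forms}, J. reine angew. Math. {\bf 350} (1984), 109--116.
\item[{[M]}] Morel, F., {\it Milnor's conjecture on quadratic forms and mod $2$ motivic complexes}, Rend. Sem. Mat. Univ. Padova {\bf 114} (2005), 63--101.
\item[{[OVV]}] Orlov, D.; Vishik, A.; Voevodsky, V., {\it An exact sequence for $K^M_*/2$ with applications to quadratic forms}, Ann. of Math. {\bf 165} (2007), 1--13.
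\item[{[Sa]}] Saltman, D. J., {\it Finite $u$ invariant and bounds on cohomology symbol lengths}, Doc. Math., Extra Volume Merkurjev (2015), 577--590. Our numbering follows arXiv:1111.6548.
\item[{[Sc]}] Scharlau, W., ``Quadratic and Hermitian Forms'', Springer, 1985.
\item[{[Se]}] Serre, J.-P., ``Galois Cohomology'', Springer, 1997.
\item[{[V]}] Voevodsky, V., {\it Motivic cohomology with $\mathbb Z/2$-coefficients}, Publ. Math. IH\'ES {\bf 98} (2003), 59--104.
\end{description}

\end{document}
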